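# A short self-contained proof of the Alon–Grytczuk–Kisielewicz–Przesławski bound on neighborly boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Grytczuk, Kisielewicz and Przesławski bounded the size of a $k$-neighborly family of boxes in $\mathbb R^d$ by a short reduction to Kleitman's diameter theorem, which they quote. We prove their theorem at full strength without quoting any result. The diameter bound follows from one observation: a polynomial of degree less than $d$ is orthogonal to $z_1\cdots z_d$ on $\{-1,1\}^d$. The argument needs no compression, induction or eigenvalue computation, and it treats even and odd diameters together.

## 1. Introduction

A *box* in $\mathbb R^d$ is a product of $d$ closed intervals of positive length. A family of boxes is *$k$-neighborly* if
$$d-k\le \dim(K\cap L)\le d-1$$
for all distinct members $K,L$. Let $n(k,d)$ be the maximum size of such a family. Write
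$$V(d,r)=\sum_{i=0}^{r}\binom di,\qquad V(d,-1)=0.$$

The main theorem of Alon, Grytczuk, Kisielewicz and Przesławski [1, Theorem 1] is the following.

> **Theorem.** Let $1\le k\le d-1$. Then $n(k,d)\ge V(d,\lfloor k/2\rfloor)$. Moreover, for every positive integer $t$ with $k+2t-2\le d-1$,
> $$n(k,d)\le 2^{d-t}+V\bigl(d,\lceil (k+2t-2)/2\rceil\bigr).$$

### Previous results and proofs

Alon [2] proved $n(k,d)\le\sum_{i=0}^k2^i\binom di$. Huang and Sudakov [3] improved this to $1+\sum_{i=1}^k2^{i-1}\binom di$. These bounds are useful for small $k$, whereas the Theorem is useful for large $k$. Cheng, Wang, Xu and Yip [4] sharpened the Theorem by a weighted count. Grytczuk, Kisielewicz and Przesławski [5] used that work to determine $n(d-s,d)$ asymptotically for fixed $s$.

In both [1] and [4], the difficulty lies in a cited result: Kleitman's theorem [6] on the largest subset of $\{0,1\}^d$ with a given diameter. There are two standard ways to supply it.

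* **Compression.** Down-compression reduces Kleitman's theorem to Katona's intersection theorem [7]. That theorem needs a further argument, for example a second kind of compression followed by induction. See [8] for several proofs.
* **Eigenvalues.** Huang, Klurman and Pohoata [9] apply Cvetković's inertia bound to a matrix that depends on the parity of the diameter. They express its eigenvalues through Krawtchouk polynomials and find their signs with generating functions. Zhao and Ge [10] recently recovered Kleitman's theorem from a more general inertia argument, based on the Fourier signs of distance-polynomial kernels.

There is also a short rank argument in [9], using the Croot–Lev–Pach lemma. It loses a factor of two in the diameter bound, so substituting it into [1] does not give the Theorem.

### What is new

The contribution is the proof in Section 2, which obtains Kleitman's exact bound from one explicit weight function and a count of linear equations. It adapts an argument of Aspnes, Beigel, Furst and Rudich [11] on approximating parity. To my knowledge, that argument has not previously been used to prove the diameter theorem.

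The inequalities themselves are not new. Neither is the short reduction in Section 3, which follows [1, 2] and is proved here in full. Sections 2 and 3 together form the entire proof, starting from the definition of a box.

## 2. The diameter bound

> **Lemma.** Let $0\le s<d$ be integers, and put $a=\lfloor s/2\rfloor$ and $b=\lceil s/2\rceil$. If any two elements of $A\subseteq\{0,1\}^d$ differ in at most $s$ coordinates, then
> $$|A|\le V(d-1,a)+V(d-1,b-1)\le V(d,b).$$

**Proof.** The second inequality follows from $a\le b$ and Pascal's rule. We prove the first.

For $z\in\Omega=\{-1,1\}^d$, let $\ell(z)=\sum_i(1-z_i)/2$ be the number of entries equal to $-1$, and call it the *level* of $z$. Define
$$q(z)=(-1)^{a+1}\prod_{m=a+1}^{d-b-1}\Bigl(m+\tfrac12-\ell(z)\Bigr),\qquad w(z)=z_1\cdots z_d\,q(z),$$
where an empty product is $1$. The polynomial $q$ has degree $d-s-1$, and $w$ has no zero on $\Omega$.

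*Step 1: count the points where $w<0$.* The function $w$ depends only on the level, and it is positive on level $a+1$. From level $j$ to level $j+1$, the factor $z_1\cdots z_d=(-1)^{\ell(z)}$ always changes sign, while $q$ changes sign exactly when $a+1\le j\le d-b-1$. So $w$ is positive on levels $a+1,\dots,d-b$ and alternates in sign outside this range.

The negative levels are therefore $a,a-2,\dots$ and $d-b+1,d-b+3,\dots$. By Pascal's rule, the number of points on them is
$$N=\left[\binom da+\binom d{a-2}+\cdots\right]+\left[\binom d{b-1}+\binom d{b-3}+\cdots\right]=V(d-1,a)+V(d-1,b-1).$$

*Step 2: an identity.* Write $z^x=\prod_i z_i^{x_i}$, and let $f(z)=\sum_{x\in A}c_xz^x$ with arbitrary real coefficients. On $\Omega$ we have
$$z^xz^y=\prod_{i:\,x_i\ne y_i}z_i,$$
which has degree at most $s$ for $x,y\in A$. Hence $qf^2$ agrees on $\Omega$ with a polynomial of degree at most $d-1$. Each monomial of this polynomial omits some variable $z_i$. Its product with $z_1\cdots z_d$ is then odd in $z_i$, and so sums to zero over $\Omega$. Thus
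$$\sum_{z\in\Omega}w(z)f(z)^2=0. \tag{1}$$

*Step 3: count equations.* Suppose $|A|>N$. Requiring $f$ to vanish wherever $w<0$ imposes $N$ homogeneous linear equations on the $|A|$ coefficients $c_x$, so there is a nonzero solution. For this solution, (1) forces $f$ to vanish also wherever $w>0$, and hence on all of $\Omega$. But $z^xz^y$ sums to zero over $\Omega$ when $x\neq y$, so
$$\sum_{z\in\Omega}f(z)^2=2^d\sum_{x\in A}c_x^2>0,$$
a contradiction. ∎

## 3. Proof of the Theorem

*From boxes to strings.* For $x,y\in\{0,1,*\}^d$, let $\delta(x,y)$ be the number of coordinates $i$ with $\{x_i,y_i\}=\{0,1\}$.

Take a finite $k$-neighborly family. The $i$-th intervals of its boxes intersect pairwise, so they all contain their largest left endpoint $p_i$. Encode each such interval by $0$ if it ends at $p_i$, by $1$ if it starts at $p_i$, and by $*$ otherwise. Two of these intervals meet in a single point exactly when their symbols are $0$ and $1$. So boxes with strings $x$ and $y$ intersect in dimension $d-\delta(x,y)$.

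Conversely, replacing $0,1,*$ by $[-1,0],[0,1],[-1,1]$ turns strings into boxes satisfying the same formula. Thus $n(k,d)$ is the largest size of a set $F\subseteq\{0,1,*\}^d$ such that
$$1\le\delta(x,y)\le k\qquad\text{for all distinct }x,y\in F. \tag{2}$$

*Lower bound.* The $V(d,\lfloor k/2\rfloor)$ binary strings with at most $\lfloor k/2\rfloor$ ones satisfy (2).

*Upper bound.* Let $F$ satisfy (2). A string with $j$ stars has $2^j$ binary completions. Since $\delta\ge1$, distinct members of $F$ have no common completion. Hence at most $2^{d-t}$ members of $F$ have $t$ or more stars.

In every other member, replace each star by $0$. The resulting binary strings are distinct, and any two differ in at most $s=k+2(t-1)<d$ coordinates. By the Lemma there are at most $V(d,\lceil s/2\rceil)$ of them. Therefore
$$|F|\le 2^{d-t}+V\bigl(d,\lceil (k+2t-2)/2\rceil\bigr).$$
This proves the Theorem. ∎

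## 4. Remarks

**The Lemma loses nothing.** The number $N$ equals $V(d,r)$ when $s=2r$, and $2V(d-1,r)$ when $s=2r+1$. These are Kleitman's sharp values. For example, when $d=7$ and $s=4$, the signs of $w$ on levels $0,\dots,7$ are
$$-,\ +,\ -,\ +,\ +,\ +,\ -,\ +,$$
so $N=1+21+7=29=V(7,2)$. The Lemma can therefore also replace the citation of Kleitman's inequality in the refined bounds of [1, Section 2.7] and [4].

**Source of the idea.** Aspnes, Beigel, Furst and Rudich [11] show that the sign of a low-degree polynomial must disagree with parity at many points. They multiply it by the square of a low-degree polynomial vanishing at those points, and then use orthogonality to parity. A polynomial like $q$, which follows parity on the middle levels, shows that their bound is tight.

The additional observation here is that $f$ need not have low degree. Only $f^2$ must, and this holds whenever the exponent vectors of $f$ form a set of small diameter. Once $q$ is fixed, their lower bound on the number of errors becomes an upper bound on the size of that set.

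**Why the computation in the spectral proof disappears.** The values of $w$ are the eigenvalues of the matrix
$$M_{xy}=2^{-d}\sum_{z\in\Omega}w(z)z^xz^y,\qquad x,y\in\{0,1\}^d.$$
In this language, Step 3 is the usual dimension argument behind the inertia bound. Up to an overall sign, the pattern in Step 1 is the one found in [9].

The proof in [9] prescribes the entries of a matrix, and its main work is to determine the signs of the eigenvalues, separately for even and odd $s$. Here the eigenvalues are prescribed in factored form. Their signs can be read off, and the required entries of $M$ vanish by a degree count. Neither the matrix nor any spectral theory is then needed.

## References

1. N. Alon, J. Grytczuk, A. P. Kisielewicz and K. Przesławski, New bounds on the maximum number of neighborly boxes in $\mathbb R^d$, *European J. Combin.* 114 (2023), 103797. arXiv:2212.05133.
2. N. Alon, Neighborly families of boxes and bipartite coverings, in *The Mathematics of Paul Erdős II*, Springer, 1997, 27–31.
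3. H. Huang and B. Sudakov, A counterexample to the Alon–Saks–Seymour conjecture and related problems, *Combinatorica* 32 (2012), 205–219.
4. X. Cheng, M. Wang, Z. Xu and C. H. Yip, Exact values and improved bounds on $k$-neighborly families of boxes, *European J. Combin.* 118 (2024), 103926. arXiv:2301.06485.
5. J. Grytczuk, A. P. Kisielewicz and K. Przesławski, Neighborly boxes and strings with jokers; constructions and asymptotics, arXiv:2508.20648 (2025).
6. D. J. Kleitman, On a combinatorial conjecture of Erdős, *J. Combin. Theory* 1 (1966), 209–214.
7. G. O. H. Katona, Intersection theorems for systems of finite sets, *Acta Math. Acad. Sci. Hungar.* 15 (1964), 329–337.
8. R. Ahlswede and L. H. Khachatrian, Katona's intersection theorem: four proofs, *Combinatorica* 25 (2005), 105–110.
9. H. Huang, O. Klurman and C. Pohoata, On subsets of the hypercube with prescribed Hamming distances, *J. Combin. Theory Ser. A* 171 (2020), 105156. arXiv:1812.05989.
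10. X. Zhao and G. Ge, Universal Fourier-inertia bounds for prescribed even distances, arXiv:2606.07261 (2026).
11. J. Aspnes, R. Beigel, M. Furst and S. Rudich, The expressive power of voting polynomials, *Combinatorica* 14 (1994), 135–148.
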